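\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Match}{\#\textnormal{\textsc{Match}}}
\newcommand{\IndSet}{\#\textnormal{\textsc{IndSet}}}
\newcommand{\Sub}{\#\textnormal{\textsc{Sub}}}
\newcommand{\IndSub}{\#\textnormal{\textsc{IndSub}}}
\newcommand{\Cubic}{\#\textnormal{\textsc{CubicSub}}}
\newcommand{\col}[2]{\#\mathsf{Col}(#1\to #2)}
\newcommand{\mat}{\mathsf{match}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\W}{\#\mathrm{W}[1]}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\mind}{\mathrm{m}_{\mathsf{ind}}}
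\newcommand{\bind}{\beta_{\mathsf{ind}}}

\title{Counting Subgraphs in Somewhere Dense Graphs\\ by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan, Goldberg, Meeks and Roth proved that, under the Exponential Time
Hypothesis, counting $k$-matchings or $k$-independent sets in a subgraph-closed
class $\cG$ is fixed-parameter tractable exactly when $\cG$ is nowhere dense.
In all other cases both problems are $\W$-hard and admit no algorithm with
running time $f(k)\cdot|G|^{o(k/\log k)}$.

We give a short proof of these dichotomies, with the same bounds. Each hardness
result comes from one explicit alternating sum, which expresses the number of
colourful copies of a subdivided cubic graph through uncoloured counts in graphs
of $\cG$. For matchings, the terms of the sum are obtained by detaching edges
from their endpoints, and every edge set with a leaf cancels. The proof needs no
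homomorphism basis, tensor product or linear system, and no edge- or
vertex-colourful version of the two problems.
\end{abstract}

\section{Introduction}

How hard is it to count the copies of a small pattern graph $H$ in a large host
graph $G$? The answer depends on which patterns and hosts are allowed. For
graph classes $\cH$ and $\cG$, let $\Sub(\cH\to\cG)$ and $\IndSub(\cH\to\cG)$
be the problems of counting, respectively, the subgraphs and the induced
subgraphs of $G\in\cG$ that are isomorphic to $H\in\cH$. Such a problem is
\emph{fixed-parameter tractable} (FPT) if it has an algorithm with running time
$f(|H|)\cdot|G|^{O(1)}$ for a computable $f$. Sparse hosts always allow this.

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez {\cite[Theorem~18.9]{Sparsity}}]
\label{thm:sparse}
For nowhere dense $\cG$ and arbitrary $\cH$, both $\Sub(\cH\to\cG)$ and
$\IndSub(\cH\to\cG)$ have algorithms with running time
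$f(|H|)\cdot|V(G)|^{1+o(1)}$, where $f$ is computable.
\end{theorem}

Bressan, Goldberg, Meeks and Roth~\cite{BGMR} showed that, among the classes
closed under subgraphs, no other $\cG$ has this property, even if the patterns
are just matchings or independent sets. This note gives an elementary proof of
their result.

\subsection{Our Results}

A class is \emph{monotone} if it is closed under subgraphs, and
\emph{hereditary} if it is closed under induced subgraphs. The problems
$\Match(\cG)$ and $\IndSet(\cG)$ take a graph $G\in\cG$ and a parameter $k$,
and ask for the number $\mat_k(G)$ of $k$-edge matchings and the number
$\ind_k(G)$ of $k$-vertex independent sets. We write ETH for the Exponential
Time Hypothesis. The two main dichotomies of~\cite{BGMR} are as follows.

\begin{theorem}[{\cite[Theorem~2]{BGMR}}]\label{thm:match}
Let $\cG$ be any monotone class.
\begin{enumerate}
\item If $\cG$ is nowhere dense, then $\Match(\cG)$ is solvable in time
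$f(k)\cdot|V(G)|^{1+o(1)}$ for a computable function $f$.
\item If $\cG$ is somewhere dense, then $\Match(\cG)$ is $\W$-hard. Moreover,
unless ETH fails, there is no function $f$ for which it is solvable in time
$f(k)\cdot|G|^{o(k/\log k)}$.
\end{enumerate}
Hence, under ETH, $\Match(\cG)$ is FPT if and only if $\cG$ is nowhere dense.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5]{BGMR}}]\label{thm:is}
Theorem~\ref{thm:match} also holds with $\IndSet(\cG)$ in place of
$\Match(\cG)$.
\end{theorem}

Our contribution is the proof. It uses three outside results, all of which are
also used in~\cite{BGMR}: Theorem~\ref{thm:sparse}, the description of
somewhere dense classes by subdivided cliques, and Marx's ETH lower bound for
colourful subgraphs, applied to cubic expanders. In particular, we assume
nothing about the hardness of counting matchings, even in unrestricted graphs.

For completeness, we also recover the classifications of $\Sub(\cH\to\cG)$ and
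$\IndSub(\cH\to\cG)$ for hereditary $\cH$ (Corollaries~\ref{cor:sub}
and~\ref{cor:indsub}), by the same Ramsey arguments as in~\cite{BGMR}. That
paper further classifies homomorphism counting, by a separate direct reduction
which we do not revisit.

\subsection{Related Work}

The only earlier proof of Theorems~\ref{thm:match} and~\ref{thm:is} that we
know is that of~\cite{BGMR}. It adapts the interpolation method of Curticapean,
Dell and Marx~\cite{CDM}. For matchings, it expands an edge-colourful count in
homomorphism counts from fractured graphs, uses a formula for the top
coefficient, takes coloured tensor products, and inverts a matrix indexed by
fractures. These four tools come from Peyerimhoff et al.~\cite{PRSSVW}. It then
shows that the tensor products lie in $\cG$, and finally removes the colours.
We keep two ideas from that proof: to start from subdivided cubic patterns, and
to exploit that splitting vertices of a subdivided graph need not lead out
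of~$\cG$. Lemma~\ref{lem:match} below replaces the four tools and the removal
of colours.

On unrestricted hosts, counting $k$-matchings was first shown to be hard by
Curticapean~\cite{Cur13}. The reduction from colourful cubic patterns goes back
to Curticapean and Marx~\cite{CM}, who use gadgets and a rank argument. Linear
combinations of gadgets were developed by Curticapean and Xia~\cite{CX}, and
Curticapean, Dell and Roth~\cite{CDR} used them to transfer the hardness of
edge-colourful matchings to subdivided hosts. Curticapean, Dell and
Husfeldt~\cite{CDH} gave a short proof for unrestricted hosts in which unwanted
colourful matchings cancel modulo an odd prime. It uses two gadgets and a
separate removal of colours, and its hosts contain $4$-cycles, so they do not
lie in every monotone somewhere dense class.

The weight $\prod_v(1-\deg v)$ in Lemma~\ref{lem:match} is familiar from
statistical physics. It appears in Nagle's expansion of the monomer--dimer
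partition function over leafless subgraphs~\cite{Nagle}, extended to irregular
graphs by Watanabe and Fukumizu~\cite{WF}, and in the loop
series~\cite{CC} for matchings. Our identity may be seen as a coloured
counterpart of that expansion. The identity for independent sets,
Lemma~\ref{lem:is}, is a direct form of the alternating-enumerator argument of
D\"orfler et al.~\cite{DRSW}; see also Curticapean and Neuen~\cite{CN}. We
claim no new idea there.

\subsection{Overview of Our Techniques}

Suppose that $H$ has $k$ edges and all its degrees are $2$ or $3$, and that $G$
is coloured by $H$. For each end of each edge of $H$ we introduce a switch.
Turning it off detaches the corresponding ends of the edges of $G$, making them
leaves. We add up the numbers of $k$-matchings over all settings of the
switches, with alternating signs.

A set $F$ of $k$ edges survives in this sum only if every switch matters
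to~$F$. This forces $F$ to have one edge of each colour and no leaf. Each colour
class then receives at most three edge ends, which is too few to cover two
vertices twice each. So $F$ is a colourful copy of $H$. For independent sets,
the switches simply delete the edges of one colour. Both operations preserve
the property of being a subgraph of an $r$-subdivision, so after subdividing
$H$ and $G$ all the graphs involved lie in~$\cG$.

\section{Preliminaries}

Graphs are finite and simple, and $|G|=|V(G)|+|E(G)|$. For $r\ge0$, the
\emph{$r$-subdivision} $G^r$ arises from $G$ by replacing every edge with a
path that has $r$ new inner vertices.

\subsection{Coloured Graphs}

An \emph{$H$-coloured graph} is a graph $G$ together with a homomorphism $c$
from $G$ to $H$. A vertex $x$ has colour $c(x)\in V(H)$, and an edge $f=xy$ has
colour $c(f)=c(x)c(y)\in E(H)$. A \emph{colourful copy} of $H$ is a subgraph of
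$G$ that $c$ maps isomorphically onto $H$, and $\col{H}{G}$ is the number of
these. If $H$ has no isolated vertices, then a colourful copy is determined by
its vertex set and also by its edge set.

We colour $G^r$ by $H^r$ as follows: original vertices keep their colours, and
the path replacing $xy$ is mapped isomorphically onto the path replacing
$c(x)c(y)$. A colourful copy of $H^r$ that contains a subdivision vertex
contains both edges at that vertex, so it is made of entire paths. The
colourful copies of $H^r$ in $G^r$ are therefore exactly the $r$-subdivisions
of the colourful copies of $H$ in $G$, and
\begin{equation}\label{eq:subdiv}
\col{H^r}{G^r}=\col{H}{G}.
\end{equation}

\subsection{Graph Classes and Invariants}

A class $\cG$ is \emph{somewhere dense} if there is an $r\ge0$ such that every
$K_n^r$ is a subgraph of some member of $\cG$, and \emph{nowhere dense}
otherwise. This is equivalent to the definition by shallow
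minors~\cite{NOdM}; see~\cite[Remark~2]{AA}. Let $\cS_r$ be the class of graphs
that are isomorphic to a subgraph of some $K_n^r$. It is monotone and contains
$G^r$ for every $G$. A monotone class $\cG$ is thus somewhere dense if and only
if $\cS_r\subseteq\cG$ for some~$r$.

For the two corollaries only, we write $\alpha$, $\omega$ and $\m$ for the
independence, clique and matching numbers, and $\beta(G)$ for the largest $t$
such that $G$ has a subgraph $K_{t,t}$. The induced variants of the last two
are $\mind$ and $\bind$. On a class, each invariant denotes its supremum.

\subsection{Parameterised and Fine-Grained Complexity}

A problem is \emph{$\W$-hard} if counting $k$-cliques reduces to it by a
parameterised Turing reduction~\cite{FG}. ETH~\cite{IP} states that $3$-SAT on
$n$ variables has no $2^{o(n)}$-time algorithm. We reduce from the problem
$\Cubic$: given a $3$-regular graph $H$ and an $H$-coloured graph $G$, compute
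$\col{H}{G}$. The parameter is $h=|V(H)|$. Its hardness is well known.

\begin{theorem}\label{thm:cubic}
$\Cubic$ is $\W$-hard. Unless ETH fails, there is no function $f$ for which it
is solvable in time $f(h)\cdot|G|^{o(h/\log h)}$.
\end{theorem}

\begin{proof}
To count the $k$-cliques of a graph $X$, where $k\ge4$, let $H$ have a vertex
$(i,j)$ for all distinct $i,j\in\{1,\dots,k\}$. Join $(i,j)$ to $(j,i)$, and for
each $i$ add a cycle through the vertices $(i,\cdot)$. Then $H$ is $3$-regular.
Let $G$ have a vertex $(i,j,x)$ of colour $(i,j)$ for every $x\in V(X)$. Join
$(i,j,x)$ to $(i,j',x)$ if $(i,j)(i,j')$ is a cycle edge, and to $(j,i,y)$ if
$xy\in E(X)$. A colourful copy uses a single $x_i$ along the $i$-th cycle, and
the remaining edges require the $x_i$ to be pairwise adjacent. So $\col{H}{G}$
is $k!$ times the number of $k$-cliques of $X$.

The second claim is a case of Marx's theorem~\cite{Marx}: under ETH, if $\cH$
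is recursively enumerable and has unbounded treewidth, then for no function $f$
can one decide whether $\col{H}{G}>0$, for $H\in\cH$, in time
$f(H)\cdot|G|^{o(\tw(H)/\log\tw(H))}$. Take for $\cH$ the $3$-regular graphs
with $\tw(H)\ge\varepsilon|V(H)|$. For a small rational $\varepsilon>0$ this
decidable class is infinite, since expanders have linear treewidth~\cite{GM}.
\end{proof}

Curticapean, D\"oring, Neuen and Wang~\cite{CDNW} give a short proof of Marx's
bound for patterns of maximum degree three.

\section{Counting Subgraphs}

\subsection{Counting Matchings: Proof of Theorem~\ref{thm:match}}

To \emph{detach} an edge $xy$ from $x$ is to replace it by an edge $x'y$, where
$x'$ is a new vertex. We regard $x'y$ as the same edge as before.

\begin{lemma}\label{lem:detach}
The class $\cS_r$ is closed under detaching an edge from an endpoint.
\end{lemma}

\begin{proof}
Let $xy$ be an edge of $X\subseteq K_n^r$. It lies on a path
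$p_0\dots p_{r+1}$ that replaces an edge of $K_n$, say with $x=p_i$ and
$y=p_{i+1}$. In $K_{n+1}^r\supseteq K_n^r$, let $q_0\dots q_{r+1}$ be the
subdivided edge from the new vertex $q_0$ of $K_{n+1}$ to $q_{r+1}=p_{r+1}$.
After detaching $xy$ from $x$, map $x'$ to $q_i$, map each $p_j\in V(X)$ with
$j>i$ to $q_j$, and fix all other vertices. This map is injective. It preserves
edges, because $p_ip_{i+1}$ is gone and $p_{i+1},\dots,p_r$ have no edges off
the path.
\end{proof}

A \emph{half-edge} of $H$ is a pair $(v,e)$ with $v\in e\in E(H)$. For an
$H$-coloured graph $G$ and a set $T$ of half-edges, let $G_T$ be the uncoloured
graph obtained from $G$ by detaching each edge $f$ from each endpoint $x$ with
$(c(x),c(f))\notin T$.

\begin{lemma}\label{lem:match}
Let $H$ be a graph with $k$ edges in which every degree is $2$ or $3$, and let
$G$ be $H$-coloured. Then, with $T$ ranging over all sets of half-edges of $H$,
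\begin{equation}\label{eq:match}
\sum_{T}(-1)^{|T|}\,\mat_k(G_T)
=\col{H}{G}\cdot\prod_{v\in V(H)}\bigl(1-\deg_H(v)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is $\sum_F w(F)$, where $F$ ranges over the $k$-element
subsets of $E(G)$, and $w(F)$ is the sum of $(-1)^{|T|}$ over those $T$ for
which $F$ is a matching of $G_T$. Fix $F$. Whenever distinct edges $f,f'\in F$
share an endpoint $x$, call the set $\{(c(x),c(f)),\,(c(x),c(f'))\}$ a
\emph{conflict}. Then $F$ is a matching of $G_T$ if and only if no conflict is a
subset of $T$.

If $F$ is the edge set of a colourful copy of $H$, the conflicts are the pairs
of distinct half-edges at a common vertex. So $T$ must choose, at each $v$,
either no half-edge or one of $\deg_H(v)$ half-edges. Thus
$w(F)=\prod_v(1-\deg_H(v))$.

It remains to show that any $F$ with $w(F)\ne0$ is such an edge set. Every
half-edge lies in a conflict, since otherwise toggling its membership in $T$
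would cancel the terms of $w(F)$ in pairs. In particular, all $k$ edge colours
occur in $F$, and so each occurs exactly once. Next, no vertex $x$ is incident
to exactly one edge $f\in F$: as $f$ is the only edge of its colour in $F$, the
half-edge $(c(x),c(f))$ would lie in no conflict. Hence the vertices of colour
$v$ covered by $F$ have degree at least $2$ in $F$, and these degrees add up to
$\deg_H(v)\in\{2,3\}$. So there is exactly one such vertex for every $v$, and
$F$ is the edge set of a colourful copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
The first part is a special case of Theorem~\ref{thm:sparse}. For the second,
fix $r$ with $\cS_r\subseteq\cG$, and let $(H,G)$ be an instance of $\Cubic$
with $h=|V(H)|$. The graph $H^r$ has $k=3(r+1)h/2$ edges. It has $h$ vertices
of degree $3$, and all its other vertices have degree $2$.
By~\eqref{eq:subdiv} and Lemma~\ref{lem:match},
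\[
\col{H}{G}=(-1)^{3rh/2}\,(-2)^{-h}\sum_T(-1)^{|T|}\,\mat_k\bigl((G^r)_T\bigr).
\]
The sum has $4^k$ terms. Each graph $(G^r)_T$ has size $O(|G|)$, can be built
in polynomial time, and lies in $\cS_r\subseteq\cG$ by repeated use of
Lemma~\ref{lem:detach}. This is a parameterised Turing reduction from $\Cubic$
to $\Match(\cG)$. As $k=\Theta(h)$, an algorithm for $\Match(\cG)$ with running
time $f(k)\cdot|G|^{o(k/\log k)}$ would solve $\Cubic$ in time
$f'(h)\cdot|G|^{o(h/\log h)}$ for some function $f'$. Both claims now follow
from Theorem~\ref{thm:cubic}.
\end{proof}

The reduction depends on $\cG$ only through the constant $r$, so $\cG$ need not
be computable.

\subsection{Counting Subgraphs: Hereditary Pattern Classes}

Call a problem \emph{hard} if it is $\W$-hard and ETH excludes the running time
$f(|H|)\cdot|G|^{o(t/\log t)}$ for every $f$, where $t=|V(H)|$. Call it
\emph{tightly hard} if this holds with exponent $o(t)$. Counting
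cliques~\cite{CHKX} and counting balanced bicliques in bipartite
graphs~\cite{CM,DRSW} are tightly hard. We also use two results
of~\cite{CM}: a class on which $\omega$, $\bind$ and $\mind$ are bounded has
bounded matching number, and the copies of patterns of bounded matching number
can be counted in polynomial time.

\begin{corollary}[{\cite[Theorems~3 and~4]{BGMR}}]\label{cor:sub}
Let $\cH$ be hereditary and $\cG$ monotone.
\begin{enumerate}
\item If $\mind(\cH)=\infty$, then $\Sub(\cH\to\cG)$ is FPT for nowhere dense
$\cG$, and hard otherwise.
\item If $\mind(\cH)<\infty$, then $\Sub(\cH\to\cG)$ is tightly hard when
$\omega(\cH)=\omega(\cG)=\infty$ or $\bind(\cH)=\beta(\cG)=\infty$, and solvable
in polynomial time otherwise.
\end{enumerate}
For monotone $\cH$, the first case is $\m(\cH)=\infty$, and the second case is
always polynomial.
\end{corollary}

\begin{proof}
In the first case $\cH$ contains all matchings, so Theorems~\ref{thm:sparse}
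and~\ref{thm:match} apply. In the second, the two conditions make the problem
include counting cliques in all graphs and counting balanced bicliques in all
bipartite graphs, respectively. If neither holds, then $\omega$, $\bind$ and
$\mind$ are bounded on the patterns in $\cH$ that occur in some member of
$\cG$. These patterns therefore have matching number at most a constant~$b$.
Output $0$ if $\m(H)>b$, and otherwise use the algorithm of~\cite{CM}. Finally,
a monotone $\cH$ has $\mind(\cH)=\m(\cH)$, and bounding $\m$ also bounds
$\omega$ and $\bind$.
\end{proof}

\section{Counting Induced Subgraphs}

\subsection{Counting Independent Sets: Proof of Theorem~\ref{thm:is}}

For an $H$-coloured graph $G$ and $A\subseteq E(H)$, let $G[A]$ be the spanning
subgraph of $G$ consisting of the edges whose colour lies in $A$.

\begin{lemma}\label{lem:is}
Let $H$ be a graph with $k$ vertices, none of them isolated, and let $G$ be
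$H$-coloured. Then
\begin{equation}\label{eq:is}
\sum_{A\subseteq E(H)}(-1)^{|A|}\,\ind_k(G[A])=\col{H}{G}.
\end{equation}
\end{lemma}

\begin{proof}
For a set $U$ of $k$ vertices of $G$, let $C$ be the set of colours of the
edges inside $U$. Then $U$ is independent in $G[A]$ if and only if
$A\subseteq E(H)\setminus C$. So $U$ contributes $1$ to the sum if $C=E(H)$,
and $0$ otherwise. If $C=E(H)$, then $U$ contains all $k$ vertex colours, hence
each exactly once, and it induces a colourful copy of $H$. Conversely, the
vertex set of every colourful copy has $C=E(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
The first part is again a special case of Theorem~\ref{thm:sparse}. For the
second, fix $r$ with $\cS_r\subseteq\cG$, let $(H,G)$ be an instance of
$\Cubic$ with $h=|V(H)|$, and put $k=|V(H^r)|=h+3rh/2$. By~\eqref{eq:subdiv}
and Lemma~\ref{lem:is}, $\col{H}{G}$ is a signed sum of the $2^{O(h)}$ numbers
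$\ind_k(G^r[A])$ with $A\subseteq E(H^r)$. Each $G^r[A]$ is a subgraph of
$G^r$, so it has size $O(|G|)$ and lies in $\cG$. Since $k=\Theta(h)$, both
claims follow from Theorem~\ref{thm:cubic} as before.
\end{proof}

\subsection{Counting Induced Subgraphs: Hereditary Pattern Classes}

\begin{corollary}[{\cite[Theorem~6]{BGMR}}]\label{cor:indsub}
Let $\cH$ be hereditary and $\cG$ monotone.
\begin{enumerate}
\item If $\alpha(\cH)=\infty$, then $\IndSub(\cH\to\cG)$ is FPT for nowhere
dense $\cG$, and hard otherwise. It is tightly hard when $\omega(\cG)=\infty$.
\item If $\alpha(\cH)<\infty$, then $\IndSub(\cH\to\cG)$ is tightly hard when
$\omega(\cH)=\omega(\cG)=\infty$, and solvable in polynomial time otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\omega(\cG)=\infty$, then $\cG$ contains all graphs, and both tight bounds
follow from that for cliques, by complementing the host in the first case. The
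rest of the first case follows from Theorems~\ref{thm:sparse} and~\ref{thm:is},
as $\cH$ contains all edgeless graphs. In the rest of the second case, $\alpha$
and $\omega$ are bounded on the patterns in $\cH$ that occur in some member of
$\cG$. By Ramsey's theorem these patterns have bounded size. Count patterns up
to that size by brute force, and output $0$ for larger ones.
\end{proof}

\section{Outlook}

\paragraph{The Logarithmic Factor.}
Both reductions are linear in the parameter and in the size of the host. The
factor $\log k$ in Theorems~\ref{thm:match} and~\ref{thm:is} thus comes only
from Theorem~\ref{thm:cubic}, and any improvement there would carry over to
every monotone somewhere dense class.

\paragraph{Other Patterns.}
The proof of Lemma~\ref{lem:match} uses that a matching is defined by pairwise
conflicts alone. It would be interesting to find similarly explicit sums for
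pattern classes that are not hereditary, where the classification over monotone
hosts was left open in~\cite{BGMR}.

\end{document}
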